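\documentclass[pra,eqsecnum,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\dyG}{\mbox{\textbf{\textsf{G}}}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ep}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\hn}{\hat{\vect{n}}}

\begin{document}

\title{Casimir-Polder potential and transition rate in a flat-band waveguide:\\ optimal scaling with the wall permittivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resonant Casimir-Polder potential in a tuned metallic cylinder is known to grow as $|\ep|^{1/4}$ with the permittivity $\ep$ of the wall. We show that a rectangular pipe spanned by a dense row of half-wave wires raises this to $|\ep|^{1/2}$ while leaving the particle free to move along the axis. The potential and the transition rate are obtained in closed form. For a downward transition the potential has a guiding well whose axial corrugation is exponentially small. For walls described by a surface impedance, we show that the exponent $1/2$ cannot be exceeded by any fixed cavity, and that $1/4$ cannot be exceeded by a hollow pipe of any smooth cross-section. For Rydberg Rb and gold, the tuned transition gives an estimated well depth of $0.5$\,MHz or a repulsive shift of $0.9$\,MHz, compared with about $30$\,kHz in the cylinder.
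\end{abstract}

\maketitle

\section{Introduction}

An atom or molecule near a macroscopic body experiences a Casimir-Polder (CP) potential \cite{casimir}. If the particle is not in equilibrium with the surrounding radiation, the potential has a resonant part, which probes the response of the body at the transition frequencies of the particle \cite{buhmann08}. This part can be magnified by a cavity. A cavity that is also to serve as a guide must stay open along one axis, and photons that leave along this axis limit the gain.

Ellingsen, Buhmann and Scheel found that between two plates the gain is only logarithmic in the permittivity $\ep$ of the metal \cite{planar}. They then treated a circular cylinder tuned to the cutoff of a waveguide mode \cite{ebs} and obtained
\be\label{old}
 U\propto \frac{|\ep|^{1/4}}{\sqrt{\cos(\tfrac12\arg\ep)}} .
\ee
For Rb in the state $32$s inside gold, the potential reaches about $30$\,kHz. To our knowledge, Eq.~\eqref{old} remains the best law established for a metallic CP guide.

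Later work has examined resonant potentials in guides with perfectly reflecting or Bragg walls \cite{chinh} and the use of vacuum forces for trapping near nanophotonic structures \cite{chang,tudela}. In photonics, band edges of order $N>2$ are used to raise the density of states \cite{figotin,othman,nada}. With a linewidth $\propto|\ep|^{-1/2}$, the usual estimate $\int dq/(q^N+|\ep|^{-1/2})$ assigns them the exponent $(1-1/N)/2$, which is always below $1/2$. A closed resonator reaches $1/2$ through its quality factor \cite{purcell}, and exactly flat bands exist in networks of connected cavities \cite{fung}. Neither offers a potential that is uniform along an open channel.

In this article we show that such a potential can scale as $|\ep|^{1/2}$, using nothing but metal and vacuum. The structure is a rectangular pipe with a row of parallel wires stretched between its floor and its ceiling. At the half-wave resonance of the wires, modes of all axial wave numbers resonate together, whereas in a hollow pipe only those close to cutoff do. We derive the leading term of the Green tensor, Eqs.~\eqref{main} and \eqref{closed}. We show that the skin reactance of the wires turns it into a guiding well. Finally we prove two upper bounds, Eqs.~\eqref{ceiling} and \eqref{hollow}. The first shows that the new exponent is optimal, and the second that it cannot be reached by reshaping the cylinder.

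Two ingredients are borrowed. That parallel wires carry transverse electromagnetic (TEM) waves whose frequency is independent of the transverse wave vector is classical in filter theory \cite{matthaei} and in the theory of wire media \cite{belov,lemoult}. Poddubny, Belov and Kivshar computed the resulting Purcell factor for infinitely long wires, where it stays finite as $|\ep|\to\infty$ \cite{poddubny}. The bound \eqref{ceiling} adapts the power-balance argument of Miller \emph{et al.}\ \cite{miller16,miller17} to impedance walls; bounds on equilibrium CP forces are given in Ref.~\cite{venkataram}.

\paragraph*{Outline of the paper.}
Section~\ref{sec:form} sets up the model and establishes an estimate for periodic pipes. In Sec.~\ref{sec:res} we treat the wire-loaded pipe, first with perfect and then with good conductors, and find the guiding well. Section~\ref{sec:scal} contains the upper bounds. In Sec.~\ref{sec:num} we evaluate the closed formulas for the Rb transition used in Ref.~\cite{ebs}.

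\section{General formalism}\label{sec:form}

\subsection{Potential and transition rate}

Consider an isotropic particle with a downward transition of frequency $\omega=ck$ and dipole matrix element $\vect d$. In the perturbative regime, its resonant potential $U$ and its cavity-induced rate $\Gamma$ are given by \cite{buhmann08,ebs}
\begin{align}
 U-\tfrac{i}{2}\hbar\Gamma&=-A\,\tr\dyG^{(1)}(\vect r,\vect r,\omega),\label{U}\\
 A&=\tfrac13\mu_0\omega^2|\vect d|^2(\bar n+1).
\end{align}
Here $\dyG^{(1)}$ is the scattering Green tensor and $\bar n$ is the thermal photon number. For an upward transition, $\bar n$ replaces $\bar n+1$ and $U$ changes sign. The non-resonant potential has a finite perfect-conductor limit and plays no part in the scaling.

\subsection{The Green tensor for well-conducting walls}

Let $\vect e$ be a real unit vector and $\vect E=\dyG(\cdot,\vect r_0)\cdot\vect e$, so that
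\be
 \curl\curl\vect E-k^2\vect E=\vect e\,\delta(\vect r-\vect r_0)
\ee
in the vacuum region. Let $\vect E_0$ be the free-space field of the same source. The quantity we need is
\be
 g=\vect e\cdot\dyG^{(1)}(\vect r_0,\vect r_0)\cdot\vect e
  =\vect e\cdot(\vect E-\vect E_0)(\vect r_0).
\ee

Throughout, the metal is described by the Leontovich condition on its surface $S$,
\be\label{leont}
 \vect E_t=Z\vect K,\quad \vect K=\frac{\hn\times(\curl\vect E)}{ik},\quad Z=\ep^{-1/2}.
\ee
The normal $\hn$ points into the vacuum and $\vect K$ is the surface current. This is the standard description when the skin depth is small compared with all dimensions of the metal \cite{jackson}, and Eq.~\eqref{old} is of the same order in $\ep^{-1/2}$. We write $Z=|Z|\zeta$ and let $|Z|\to0$ at a fixed phase with $\re\zeta>0$ and $\im\zeta<0$. An Ohmic metal has $\zeta=e^{-i\pi/4}$.

We will repeatedly use Green's identity
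\begin{multline}\label{green}
 \int(\vect B\cdot\curl\curl\vect E-\vect E\cdot\curl\curl\vect B)\\
 =\oint_S\big\{\vect E\cdot[\hn\times(\curl\vect B)]-\vect B\cdot[\hn\times(\curl\vect E)]\big\}.
\end{multline}
With $\vect B=\vect E^*$ it gives the power balance
\be\label{power}
 k\,\re Z\,\|\vect K\|^2=\frac{k}{6\pi}+\im g,
\ee
where $\|\vect K\|^2=\oint_S|\vect K|^2$. If energy can escape to infinity, the equality becomes $\le$.

\subsection{Periodic pipes}\label{sec:per}

Let the vacuum region be a pipe with bounded cross-section and Lipschitz walls, periodic in $z$ with period $p$. Replace the source by a row of copies, displaced by $jp$ and carrying the phases $e^{iqjp}$. Denote the resulting field by $\vect E_q$ and its surface current by $\vect K_q$, and put $g_q=\vect e\cdot(\vect E_q-\vect E_0)(\vect r_0)$. Then
\be\label{bloch}
 g=\frac{p}{2\pi}\int_{-\pi/p}^{\pi/p}dq\,g_q .
\ee
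For fields of Bloch numbers $q$ and $-q$, Eq.~\eqref{green} holds on a single period, since the terms from the two end faces cancel. The same is therefore true of Eq.~\eqref{power}. Norms of Bloch fields will refer to one period.

Let $\chi$ be a smooth cutoff that equals one near $\vect r_0$ and is supported in a small ball in the vacuum. In the period containing this ball, put $\vect F_q=\vect E_q-\chi\vect E_0$. It obeys Eq.~\eqref{leont} and
\be\label{F}
 \curl\curl\vect F_q-k^2\vect F_q=\vect f,
\ee
where $\vect f$ is smooth, is independent of $q$ and $Z$, and vanishes near $\vect r_0$ and near $S$. We claim that
\be\label{apriori}
 \|\vect F_q\|+\|\curl\vect F_q\|+\|\vect K_q\|+|g_q|\le\frac{C}{|Z|}.
\ee
Here and below, $C$ denotes a constant that is independent of $q$, of small $|Z|$, of $k$ in a compact interval of positive values, and of $\vect r_0$ in a compact part of the vacuum.

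The proof uses a standard compactness theorem \cite{costabel,monk}. On a bounded Lipschitz domain, a sequence of vector fields has an $L^2$-convergent subsequence if the fields, their curls, their divergences and their tangential boundary values are all bounded in $L^2$. It applies to Bloch fields after a smooth cutoff in $z$. We first deduce that
\be\label{vol}
 \|\vect F_q\|+\|\curl\vect F_q\|\le C(1+\|\vect K_q\|).
\ee
Suppose this fails. After normalizing the left side to one, we have a sequence of solutions whose sources and surface currents tend to zero. The theorem applies both to these fields and to their curls. A subsequence therefore converges to a nonzero source-free solution whose tangential electric and magnetic fields both vanish on $S$. Continued by zero into the metal, this limit solves the vacuum Maxwell equations in all space. It is then analytic and hence zero, which is a contradiction.

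Near $\vect r_0$, $\vect F_q$ solves the homogeneous Helmholtz equation, so the mean-value property gives $|g_q|\le C\|\vect F_q\|$. Equations \eqref{power} and \eqref{vol} now imply $\re Z\|\vect K_q\|^2\le C(1+\|\vect K_q\|)$. Thus $\|\vect K_q\|\le C/|Z|$, and Eq.~\eqref{apriori} follows.

\section{Resonance of a wire-loaded pipe}\label{sec:res}

We now specify the cavity. The pipe occupies $|x|<w$, $0<y<L$. Round wires of radius $b<\min(p/2,w)$ run parallel to the $y$ axis at $x=0$, $z=jp$, and are joined to the floor and the ceiling. All parts are made of the same metal. The particle moves along $z$ in the open channel $b<x<w$.

\subsection{Perfect reflector}\label{sec:pec}

The vacuum region is the product of the interval $0<y<L$ and a planar domain $\Sigma$, which is a strip with a row of holes. For $q\ne0$, let $V_q(x,z)$ be the bounded harmonic function on $\Sigma$ that equals $e^{iqjp}$ on wire $j$ and vanishes at $x=\pm w$. Let $C_q=\int|\nabla V_q|^2$ over one period. For an integer $\ell\ge1$, the field
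\be\label{mode}
 \vect M_q=\sqrt{\frac{2}{LC_q}}\,\nabla V_q\,\sin k_0y,\qquad k_0=\frac{\ell\pi}{L},
\ee
is normalized and divergence-free, and it is normal to every wall. It satisfies $\curl\curl\vect M_q=k_0^2\vect M_q$. Since $k_0$ does not depend on $q$, the band is exactly flat, however closely the wires are spaced.

We need $\vect M_q$ to be the only mode at $k_0$ for almost every $q$. In a product domain, the modes are TEM, TE or TM with respect to $y$ \cite{jackson,dauge}. For $q\neq0$, Bloch periodicity forces a TEM potential to vanish on the side walls, so Eq.~\eqref{mode} exhausts the TEM modes. The others have
\be
 k^2=\nu(q)+(m\pi/L)^2,
\ee
where $\nu(q)>0$ is a Neumann ($m\ge1$) or Dirichlet ($m\ge0$) eigenvalue of $-\nabla^2$ on $\Sigma$.

The Dirichlet eigenvalues are at least $(\pi/2w)^2+q^2$. Hence for $\ell=1$ and $2w\le L$, which includes the square pipe, all other modes lie strictly above $k_0$. For general $\ell$ and $w$, label the eigenvalues $\nu(q)$ so that they are analytic in $q$ \cite{kato}. Each is either constant or takes a given value only at isolated points. The constant values form a countable set that depends on $\Sigma$ alone. The required property therefore holds for all but countably many $L$, and we assume it from now on.

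Let $\vect K^M_q=\hn\times(\curl\vect M_q)/(ik_0)$. We have $|\curl\vect M_q|^2=k_0^2(2/LC_q)|\nabla V_q|^2\cos^2k_0y$, and this field is tangential on all walls. Therefore
\be\label{Lambda}
 \Lambda_q\equiv\|\vect K^M_q\|^2=\frac4L+\frac{1}{C_q}\oint_{\partial\Sigma}|\partial_nV_q|^2 .
\ee
The first term comes from the floor and the ceiling, and the second from the wires and the side walls.

\subsection{Good conductor}

We tune the cavity to within a few linewidths of the transition by setting
\be\label{tune}
 k_0^2-k^2=k_0|Z|D,
\ee
with $D$ real and fixed. Our main result is
\begin{multline}\label{main}
 \lim_{Z\to0}|Z|\,\tr\dyG^{(1)}(\vect r,\vect r,\omega)\\
 =\frac{\sin^2k_0y}{\pi Lk_0}\int_{-\pi/p}^{\pi/p}dq\,\frac{W_q(x,z)}{D-i\zeta\Lambda_q},
\end{multline}
where $W_q=p|\nabla V_q|^2/C_q$. The convergence is uniform on compact parts of the vacuum region. The imaginary part of the right side is positive wherever $\sin k_0y\neq0$ and the gradients do not all vanish. The real part is discussed in Sec.~\ref{sec:well}.

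To prove Eq.~\eqref{main}, fix a $q$ at which $\vect M_q$ is the only mode at $k_0$. By Eq.~\eqref{apriori}, any sequence $Z\to0$ has a subsequence along which $|Z|\vect F_q$, its curl and $|Z|\vect K_q$ converge weakly. The source $|Z|\vect f$ tends to zero, and so does the tangential field $|Z|Z\vect K_q$ on $S$. The limit is thus a mode of the perfect reflector at $k_0$:
\be
 |Z|\vect F_q\rightharpoonup\alpha\vect M_q,\qquad |Z|\vect K_q\rightharpoonup\alpha\vect K^M_q
\ee
for some number $\alpha$. Equation~\eqref{green} with $\vect B=\vect M_q^*$ gives the exact relation
\begin{multline}
 \vect e\cdot\vect M_q^*(\vect r_0)=(k_0^2-k^2)\int\vect M_q^*\cdot\vect E_q\\
 -ik_0Z\oint_S\vect K_q^{M*}\cdot\vect K_q .
\end{multline}
The part $\chi\vect E_0$ of $\vect E_q$ makes a bounded contribution to the volume integral. In the limit we therefore obtain
\be
 \vect e\cdot\vect M_q^*(\vect r_0)=k_0(D-i\zeta\Lambda_q)\,\alpha .
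\ee
The bracket cannot vanish, because
\be\label{den}
 |D-i\zeta\Lambda_q|\ge4\,\re\zeta/L .
\ee
So $\alpha$ is the same for every subsequence, and the whole family converges. By the mean-value property, weak convergence implies convergence at $\vect r_0$:
\be\label{gq}
 |Z|g_q\to\frac{|\vect e\cdot\vect M_q(\vect r_0)|^2}{k_0(D-i\zeta\Lambda_q)} .
\ee

Equation~\eqref{gq} holds for almost every $q$, and $|Z||g_q|\le C$ for all $q$ by Eq.~\eqref{apriori}. Dominated convergence in Eq.~\eqref{bloch}, followed by a sum over three orthogonal $\vect e$, gives Eq.~\eqref{main}. In particular, the points where the flat band touches other bands do not contribute to the leading term. The argument is unchanged if $\vect r_0$ varies along a convergent sequence, which proves the uniformity. Omitting the sum over $\vect e$ gives the result for anisotropic particles.

\subsection{Dense row of wires}\label{sec:dense}

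We now show that the right side of Eq.~\eqref{main} becomes independent of $z$ for a dense row, and we evaluate it. For $x>b$,
\be\label{series}
 V_q=\sum_m a_me^{iq_mz}\frac{\sinh[|q_m|(w-x)]}{\sinh[|q_m|(w-b)]},
\ee
with $q_m=q+2\pi m/p$. Call the $m$th term $V^m$. Its contribution to $C_q$ from the two sides of the row is $2p|a_m|^2|q_m|\coth[|q_m|(w-b)]$, which cannot exceed $C_q$. Hence
\be\label{dom}
 \frac{p|\nabla V^m|^2}{C_q}\le2\Big[|q_m|+\frac{1}{4(w-b)}\Big]e^{-2|q_m|(x-b)} .
\ee
Only products of two different harmonics make $W_q$ depend on $z$, and for these $|q_m|+|q_{m'}|\ge2\pi/p$. By Eqs.~\eqref{den} and \eqref{dom}, the $z$-dependent part of the integral in Eq.~\eqref{main} is therefore
\be\label{corr}
 O\big(p^{-2}e^{-2\pi(x-b)/p}\big),\qquad x-b\ge p .
\ee

Next let $p\to0$ at fixed $\beta=b/p$, as in the homogenization of a Faraday cage \cite{chapman}. In the coordinates $(X,Y)=(x,z)/p$, introduce two real harmonic functions outside the wires. The function $v_n$ is periodic in $Y$ and zero on the wires, with $v_n-|X|$ bounded. The function $v_t$ equals $j$ on wire $j$, with $v_t-Y$ periodic and bounded. Define
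\be
 \sigma_{n,t}=\tfrac12\oint_{\rm wire}|\partial_nv_{n,t}|^2,\qquad\sigma=\sigma_n+\sigma_t .
\ee

For fixed $q$, the harmonic function $V_q-e^{iqz}\cosh qx$ is $O(p)$ on the wires and $O(1)$ on the side walls. By the maximum principle, its modulus is at most a constant times $p(1+v_n)$. This has two consequences. First, $a_0=1+O(p)$ and $\sum_{m\ne0}|a_m|^2=O(p^2)$. Second, $(V_q-1)/p$ is locally bounded in $(X,Y)$, so subsequences converge, with their derivatives, up to the wires.

Any such limit, minus $iqv_t$, is periodic in $Y$, even in $X$, zero on the wires and of at most linear growth. It is therefore a multiple of $v_n$. The slope of the term $m=0$ in Eq.~\eqref{series} fixes the multiple, and so
\be
 \frac{V_q-1}{p}\to iq\,v_t-q\coth(qw)\,v_n .
\ee
Now $C_q$ equals the flux of $V_q$ into the wire $j=0$. The fluxes of $v_n$ and $v_t$ have magnitudes $2$ and $0$, so $C_q/p\to2q\coth qw$. It follows that
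\begin{subequations}
\begin{align}
 W_q&\to\frac{q\cosh[2q(w-x)]}{\sinh2qw},\\
 \Lambda_q&\to\frac4L+\sigma_nq\coth qw+\sigma_tq\tanh qw\notag\\
 &\qquad+\frac{2q}{\sinh2qw}.
\end{align}
\end{subequations}
For $w\to\infty$ these become $|q|e^{-2|q|x}$ and $4/L+\sigma|q|$.

Equations \eqref{den} and \eqref{dom} allow both limits to be taken under the integral, uniformly in $z$ and locally uniformly in $x>0$. For $p\ll x\ll w$, the leading term of the Green tensor is thus
\begin{align}
 \tr\dyG^{(1)}&\simeq\frac{2\sin^2k_0y}{\pi Lk_0|Z|}\int_0^\infty\frac{dq\,q\,e^{-2qx}}{D-i\zeta(4/L+\sigma q)}\notag\\
 &=\frac{i\sqrt{\ep}\,\sin^2k_0y}{\ell\pi^2\sigma x}\,\Phi(u),\label{closed}
\end{align}
where
\begin{subequations}
\begin{align}
 \Phi(u)&=\int_0^\infty\frac{te^{-t}\,dt}{t-u}=1+ue^{-u}E_1(-u),\\
 u&=\frac{2x}{\sigma}\Big(\frac{D}{i\zeta}-\frac4L\Big),
\end{align}
\end{subequations}
and $E_1$ is the exponential integral. Together with Eq.~\eqref{U}, this gives both the potential and the rate.

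The number $\sigma$ follows from a multipole expansion in $s=Y+iX$. To lowest order, $v_n=\pi^{-1}\ln|\sin\pi s|+{\rm const}$. Cancelling the $s^2$ term of this function on $|s|=\beta$ by a quadrupole gives
\be
 \partial_nv_n\simeq\frac{1}{\pi\beta}\Big(1-\frac{2\pi^2\beta^2}{3}\cos2\theta\Big),\quad\theta=\arg s .
\ee
Likewise, $v_t\simeq\re(s-B\pi\cot\pi s)$ with $B=\beta^2/(1-\pi^2\beta^2/3)$, so that $\partial_nv_t\simeq2B\beta^{-2}\cos\theta$. Hence
\be\label{sigma}
 \sigma=\frac{1}{\pi\beta}+\frac{2\pi\beta}{(1-\pi^2\beta^2/3)^2}+\frac{2\pi^3\beta^3}{9}+O(\beta^7).
\ee
For $\beta=1/6$ this is $\sigma\approx3.2$.

\subsection{Tuning for a guiding potential}\label{sec:well}

For a downward transition, Eq.~\eqref{closed} gives
\begin{align}
 U&\simeq-\frac{2A\,|\ep|^{1/2}}{\pi Lk_0}\,h(x)\sin^2k_0y,\label{Uh}\\
 h(x)&=\int_0^\infty dq\,q\,e^{-2qx}\,\frac{D-D_c-|\im\zeta|\sigma q}{|D-i\zeta(4/L+\sigma q)|^2},
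\end{align}
with $D_c=4|\im\zeta|/L$. The skin reactance of the wires lowers the frequency of a mode by an amount that grows with $q$. For $D>D_c$, the modes of small $q$ lie above the transition and attract the particle. Those of large $q$ lie below it and repel, but they reach only a short distance from the wires. Indeed,
\be
 h(x)\sim\begin{cases}-\dfrac{|\im\zeta|}{2\sigma x},&x\to0,\\[3mm]
 \dfrac{D-D_c}{4x^2|D-4i\zeta/L|^2},&x\to\infty .\end{cases}
\ee
Thus $h$ has a positive maximum at some finite $x_0$. The potential has a minimum on the line $x=x_0$, $\sin^2k_0y=1$, and it confines the particle in both transverse directions.

This conclusion holds for a cavity of finite $p$ and $w$. Draw a rectangle around the minimum in the $xy$ plane, such that $h\sin^2k_0y\le h(x_0)/4$ on its boundary. All the limits above are uniform on this rectangle and in $z$. We may therefore fix a large $w$ and then a small $p$ such that, for all sufficiently small $|Z|$ and every $z$, the potential on the boundary exceeds that on the line by at least
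\be\label{depth}
 \frac{A\,h(x_0)}{\pi Lk_0}\,|\ep|^{1/2}.
\ee

The well can moreover be placed at any prescribed distance $d$ from the metal. At $D=D_c$ we have $h(d)<0$, and by continuity this persists for $D$ slightly above $D_c$. The maximum of $h$ over $x\ge d$ is then positive, and the rectangle can begin at $x=d$. A large $\ell$ keeps the floor and the ceiling away from it. The exponent $1/2$ therefore does not rely on bringing the particle close to a surface.

To locate the minimum, note that $u\propto x$ and $u\Phi'-\Phi=-1-u\Phi$. The position $x_0$ then satisfies
\be\label{stat}
 \re\big\{(i/\zeta)\,[1+u\Phi(u)]\big\}=0 .
\ee
For an Ohmic metal and $x_0\ll\sigma L$, the root is $u\approx0.82(1-i)$. This gives
\be\label{opt}
 x_0\approx\frac{0.58\,\sigma}{D},\qquad U(x_0)\approx-0.024\,\frac{A\,|\ep|^{1/2}}{\ell\sigma x_0}.
\ee
In contrast with the cylinder, whose radius is tied to the wavelength, the distance between the guide and the metal is set by the detuning.

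\section{General scaling properties}\label{sec:scal}

\subsection{Arbitrary cavities}

Consider any fixed cavity with walls obeying Eq.~\eqref{leont}, on which $\vect E_0$ and its curl are square integrable. This covers walls of finite area. It also covers periodic pipes, where these fields fall off as $1/|z|$.

Put $\vect K_0=\hn\times(\curl\vect E_0)/(ik)$. Equation~\eqref{green} with $\vect B=\vect E_0$ gives
\be
 g=ik\oint_S\vect K\cdot(\vect E_0-Z\vect K_0).
\ee
By the Cauchy-Schwarz inequality and Eq.~\eqref{power}, $|g|^2\le R\,(k/6\pi+|g|)$ with $R=k\|\vect E_{0t}-Z\vect K_0\|^2/\re Z$. Hence $|g|\le R+k/6\pi$, that is,
\be\label{ceiling}
 |g|\le\frac{k\,|\ep|^{1/2}}{\cos(\tfrac12\arg\ep)}\,\|\vect E_{0t}-Z\vect K_0\|^2+\frac{k}{6\pi}.
\ee
The norm involves free-space fields only, and it stays bounded as $Z\to0$. For any fixed shape and any tuning, $U$ and $\Gamma$ are therefore $O(|\ep|^{1/2})$. By Eqs.~\eqref{main} and \eqref{depth}, the wire-loaded pipe attains this order in both. Keeping an open, uniform channel thus costs nothing in the exponent, even in comparison with closed resonators.

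\subsection{Hollow pipes}

Now let the pipe have a constant, smooth, bounded cross-section, which may be multiply connected. We show that
\be\label{hollow}
 |g|\le C\,|\ep|^{1/4}
\ee
for every tuning.

Regard the pipe as periodic, with an arbitrary period $p$. With perfect walls, its nonzero eigenvalues at Bloch number $\pm q$ are $\eta_a^2+(q+2\pi m/p)^2$, where the $\eta_a$ are the cutoff wave numbers. Let $\Delta(q)\le k^2$ be the distance of $k^2$ from these values and from zero, the eigenvalue of gradient fields.

Solve Eq.~\eqref{F} with perfect walls at Bloch number $-q$, and mark the solution by a superscript $0$. The problem is self-adjoint, so $\|\vect F^0\|$, $\|\curl\vect F^0\|$ and $|g^0|$ are at most $C/\Delta$. The field $\curl\vect F^0$ is divergence-free and has no normal component on the smooth wall. Its $H^1$ norm is therefore controlled by its $L^2$ norm and that of its curl \cite{amrouche}, and the trace theorem gives $\|\vect K^0\|\le C/\Delta$.

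Applying Eq.~\eqref{green} to the lossy and the perfect solutions, we find
\be
 g_q=g^0-ikZ\oint_S\vect K_q\cdot\vect K^0 .
\ee
Since $|Z|\|\vect K_q\|\le C$ by Eq.~\eqref{apriori}, it follows that
\be
 |g_q|\le C\min\{1/|Z|,\,1/\Delta(q)\}.
\ee
Only finitely many cutoffs $\eta_a$ are relevant for bounded $k$. For any real $s$, the set on which $|q^2+s|<t$ has length at most $2\sqrt{2t}$. Consequently
\be
 \int_{-\infty}^\infty dq\,\min\Big\{\frac1{|Z|},\frac1{|q^2+s|}\Big\}\le\frac{4\sqrt2}{|Z|^{1/2}} .
\ee
Inserting this in Eq.~\eqref{bloch} proves Eq.~\eqref{hollow}. The law \eqref{old} of Ref.~\cite{ebs} is thus optimal among hollow pipes, and inner conductors parallel to the axis do not improve it.

Both bounds refer to a fixed geometry of metal and vacuum. They do not cover dielectric loading, or designs whose features shrink to the skin depth as $|\ep|$ grows.

\section{Numerical values}\label{sec:num}

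The numbers in this section are evaluations of the leading-order formulas. We use the example of Ref.~\cite{ebs}, the transition $32\mathrm s_{1/2}\to31\mathrm p_{3/2}$ of Rb at $300$\,K, with $\omega=9.013\times10^{11}$\,rad/s. Gold has the Drude parameters $\omega_p=1.4\times10^{16}$\,rad/s and $\gamma=5.4\times10^{13}$\,rad/s. Then $|\ep|=4.0\times10^6$, $Z\approx3.5\times10^{-4}(1-i)$, and the skin depth is $0.23\,\mu$m.

The reference value is the strongest resonance of the cylinder, at $kR\approx j'_{11}=1.841$ for radius $R$. A mode of cutoff $\eta$, with transverse profile $\vect M$ and wall-loss integral $\Lambda$, contributes $|\vect M|^2/[2(\eta^2-k^2-ikZ\Lambda)^{1/2}]$ to the trace. For the two TE$_{11}$ modes on the axis,
\be
 \sum|\vect M|^2=\frac{k^2}{\pi(j_{11}^{\prime2}-1)J_1^2(j'_{11})},\quad
 \Lambda=\frac{2kj'_{11}}{j_{11}^{\prime2}-1}.
\ee
Maximizing over the radius gives
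\be\label{cyl}
 \re\tr\dyG^{(1)}\approx\frac{0.128\,k}{\sqrt{\re Z}}=2.05\times10^4\,\mathrm m^{-1}.
\ee
This is Eq.~\eqref{old} with its prefactor. We convert to frequencies by identifying it with the $30$\,kHz reported in Ref.~\cite{ebs}. The gain factors below do not depend on this normalization.

For the wire-loaded cavity we take a square pipe with $\ell=1$ and $L=2w\approx1.045$\,mm. The wires have a diameter of $5\,\mu$m and a pitch of $15\,\mu$m. The particle is at $y=L/2$ and $x=42\,\mu$m, where $8x/(\sigma L)=0.1$. The exponential in Eq.~\eqref{corr} is then below $10^{-7}$.

If $L$ is $4.2\,\mu$m shorter than half a wavelength, then $u=0.8-0.9i$ and $\Phi=0.264-0.578i$. Equation~\eqref{stat} is satisfied to about $0.01$, so the particle sits at the bottom of the well. If $L$ is instead $2.3\,\mu$m longer than half a wavelength, then $u=-0.6+0.5i$ and $\Phi=0.451+0.139i$, and the potential is repulsive. Table~\ref{tab} compares the two settings with the cylinder. The second gives about thirty times the level shift of the cylinder at a similar ratio of shift to width.

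\begin{table}[t]
\caption{Resonant potential of the tuned Rb transition for gold walls, from Eqs.~\eqref{closed} and \eqref{cyl}.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $U/2\pi\hbar$ & Gain & $|U|/\hbar\Gamma$\\ \hline
Cylinder, on axis & $-30$\,kHz & 1 & 0.87\\
Wires, bottom of well & $-0.5$\,MHz & 16 & 0.19\\
Wires, repulsive & $+0.9$\,MHz & 31 & 0.95
\end{tabular}
\end{ruledtabular}
\end{table}

These values need several qualifications.

(i) Corrections in $p/x$, in $x/w$ and in the ratio of skin depth to wire radius have been neglected. So has the electrostatic image term. Its thermal part cancels against the non-resonant potential \cite{tindep}, leaving a few kHz at this distance.

(ii) The table refers to one transition, as does the reference value. The flat band also couples to the transition to $31\mathrm p_{1/2}$, which is $2.7\%$ higher in frequency, and to those to $32$p, which are $9\%$ and $11\%$ lower \cite{li}. All three are repulsive here. Taking equal radial matrix elements in Eq.~\eqref{closed}, we estimate that they halve the attraction in the second row and add about a quarter to the repulsion in the third.

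(iii) By Eqs.~\eqref{opt} and \eqref{cyl}, the gain at the bottom of the well is about $0.05|\ep|^{1/4}/(kx_0)$ for $x_0\ll\sigma L$. It grows without bound with the conductivity. For gold, however, the factor in the table also depends on placing the well much closer to the metal than the $0.6$\,mm allowed by the cylinder.

(iv) As in the cylinder, the rate is enhanced along with the potential. The lifetime at the bottom of the well is about $60$\,ns, so for Rydberg atoms the well is a spectroscopic target and not a long-lived trap. The rate is still far below the photon decay rate, which is at least $4c\,\re Z/L=4\times10^8\,\mathrm s^{-1}$. The perturbative formula \eqref{U} therefore applies. For a given dipole moment, this condition limits how large $|\ep|$ can usefully be made.

\section{Conclusions}

We have determined the largest power of the wall permittivity with which the resonant CP potential can grow in a fixed metallic guide with impedance walls. Hollow pipes of any smooth cross-section are limited to the power $1/4$ found for the circular cylinder. No cavity exceeds the power $1/2$. A pipe spanned by a dense row of half-wave wires attains it, with a potential whose leading term is axially uniform up to an exponentially small ripple.

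The potential and the transition rate of this structure are given by a single exponential integral. For downward transitions, the finite conductivity of the wires produces a well that confines in both transverse directions and can be placed at any distance from the metal. For Rydberg Rb and gold, the leading-order shifts are more than an order of magnitude larger than in the cylinder. We have not optimized the prefactor, which other wire shapes or several rows of wires may raise further.

\end{document}
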